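\documentclass[11pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LC}{\mathcal{L}_{\mathcal C}}
\newcommand{\IC}{I_{\mathcal C}}
\newcommand{\bc}{\boldsymbol{c}}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Line Multiview Ideals by Elementary Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Photographing a line in $\PP^3$ with $m$ pinhole cameras gives an $m$-tuple of image lines. Breiding, Duff, Gustafsson, Rydell and Shehu proved that, if no four camera centers are collinear, the polynomial relations satisfied by these tuples are generated by the $3\times3$-minors of the matrix of back-projected planes. We give a short, self-contained proof of their theorem. It applies one substitution twice, passing from four rows to three and from three rows to two, where only linear equations are left. It needs no Cohen--Macaulay rings, dimension theory or Jacobian criterion, and no prior knowledge of the zero set of the minors.
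\end{abstract}

\section{Introduction and Main Results}\label{sec:intro}

A matrix $C\in\CC^{3\times4}$ of rank $3$ defines a \emph{pinhole camera} $\PP^3\dashrightarrow\PP^2$, $x\mapsto Cx$, whose \emph{center} is the point $\ker C$. Fix an arrangement $\mathcal C=(C_1,\ldots,C_m)$ of $m\geq2$ cameras with distinct centers $c_1,\ldots,c_m$. A line $L\subset\PP^3$ that contains no center appears in the $i$-th picture as a line, with equation $\ell_i\in\PP^2$. This defines the \emph{joint camera map}
\[
\Upsilon_{\mathcal C}:\mathbb G\dashrightarrow(\PP^2)^m,\quad L\mapsto(\ell_1,\ldots,\ell_m),
\]
on the Grassmannian $\mathbb G$ of lines in $\PP^3$. The \emph{line multiview variety} is $\LC:=\overline{\Upsilon_{\mathcal C}(\mathbb G)}$. Its ideal $I(\LC)$ consists of the elements of
\[
R:=\CC[\ell_{r,i}\mid 1\leq r\leq3,\ 1\leq i\leq m]
\]
that vanish at every representative of every point of $\Upsilon_{\mathcal C}(\mathbb G)$.

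Ideals of this kind are a central topic of algebraic vision. For images of points they were determined in \cite{AST,APT}. For images of lines, Kileel \cite[Theorem 3.10]{Kileel} treated three cameras, and Breiding, Rydell, Shehu and Torres \cite{BRST} described $\LC$ as a set for all $m$. Their description uses the matrix
\[
M(\ell)=\begin{bmatrix}C_1^T\ell_1&\cdots&C_m^T\ell_m\end{bmatrix}\in R^{4\times m}.
\]
When $\ell=\Upsilon_{\mathcal C}(L)$, its $i$-th column is an equation of the \emph{back-projected plane} spanned by $c_i$ and $L$. All columns then lie in the two-dimensional space of linear forms that vanish on $L$. Hence
\begin{equation}\label{eq:easy}
\IC:=\langle 3\times3\text{-minors of }M(\ell)\rangle\subseteq I(\LC).
\end{equation}
Our contribution is a new proof that equality holds, a result due to Breiding, Duff, Gustafsson, Rydell and Shehu.

\begin{theorem}[{\cite[Theorem 1.1]{BDGRS}}]\label{thm:main}
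If no four centers of $\mathcal C$ are collinear, then $I(\LC)=\IC$.
\end{theorem}

The proof is completed at the end of Section~\ref{sec:proof}. The hypothesis is sharp by \cite[Theorem 2.5]{BRST}.

The only earlier proof we know of is the one in \cite{BDGRS}. It starts from the set-theoretic results of \cite{BRST} and uses limit arguments to show that the affine zero set of $\IC$ is irreducible of the expected dimension. The Hochster--Eagon theorem \cite{HE} then makes $R/\IC$ Cohen--Macaulay. Reducedness follows from the Jacobian criterion \cite[Theorem 18.15]{Eisenbud} and a tangent space computation, and a saturation step finishes the proof. Recent work on other varieties from computer vision also finds the zero set first and proves radicality afterwards \cite{ADK,CS}. For matrices of linear forms graded by columns, such as $M(\ell)$, Conca, De Negri and Gorla proved that the $2\times2$-minors and the maximal minors always generate radical ideals; see \cite[Theorem 3.11]{CDG}. This does not cover $\IC$ when $m\geq4$.

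We show directly that a polynomial vanishing on $\LC$ is a combination of minors, by induction on the number of cameras and on its degree in the last camera. The argument uses only basic properties of polynomials and power series, and none of the results just mentioned. In particular, the set-theoretic equality $\LC=\{\ell\mid\operatorname{rank}M(\ell)\leq2\}$ becomes a consequence instead of an input. We do not reprove the Cohen--Macaulay property or the Gr\"obner basis results of \cite{BDGRS}.

Two of our ingredients are classical. Cutting with one matrix entry, passing to smaller minors of a submatrix, and dividing by that entry is the idea behind the principal radical systems of Hochster and Eagon \cite{HE}. We also use the familiar description of the Segre ring as the weight-zero part of a larger ring. What appears to be new is that these two steps turn the multiview problem into another instance of itself, with one row fewer and with centers defined over a power series ring.

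\section{Generating the Line Multiview Ideal}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We first restate it in a form that lets the number of rows and the coefficient ring vary.

Let $A$ be an integral domain, let $k\in\{2,3,4\}$ and $m\geq0$, and let $\bc=(c_1,\ldots,c_m)$ be a tuple of vectors $c_i=(c_{1,i},\ldots,c_{k,i})\in A^k$. All vectors are columns, and $e_1,e_2,\ldots$ are the standard basis vectors. Let $H=(h_{r,i})$ be a $k\times m$ matrix of variables with columns $h_1,\ldots,h_m$. We abbreviate the entries of its first two rows as
\[
x_i:=h_{1,i},\qquad y_i:=h_{2,i}.
\]
For vectors $c,p,q$ of the same length, put
\[
v(c;p,q):=(c^Tp)\,q-(c^Tq)\,p.
\]
If $p,q$ are equations of two planes meeting in a line $L$ and $c\notin L$, then $v(c;p,q)$ is an equation of the plane spanned by $c$ and $L$. For any matrix $E$ of suitable size,
\begin{equation}\label{eq:equivariant}
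v(c;Ep,Eq)=E\,v(E^Tc;p,q).
\end{equation}
Now let $p,q$ be vectors of $k$ variables each, and consider the $A$-algebra homomorphism
\[
\varphi_{\bc}:A[H]\to A[p,q,\lambda_1,\ldots,\lambda_m],\quad h_i\mapsto\lambda_i\,v(c_i;p,q).
\]
We compare two ideals of $A[H]$:
\[
I(\bc):=\langle c_1^Th_1,\ldots,c_m^Th_m\rangle+\langle3\times3\text{-minors of }H\rangle,
\qquad
P(\bc):=\ker\varphi_{\bc}.
\]
Both are homogeneous in each column $h_i$, and $P(\bc)$ is prime. We have $I(\bc)\subseteq P(\bc)$, because $c^Tv(c;p,q)=0$ and every $\varphi_{\bc}(h_i)$ is a combination of $p$ and $q$.

\begin{definition}
The tuple $\bc$ is \emph{determinantal} if $P(\bc)=I(\bc)$.
\end{definition}

The empty tuple is determinantal. The property is also independent of coordinates. Indeed, for $G\in\GL_k(A)$ the substitution $H\mapsto G^TH$ carries $I(\bc)$ to $I(G\bc)$, and by \eqref{eq:equivariant} it carries $P(\bc)$ to $P(G\bc)$. Theorem~\ref{thm:main} will follow from the next statement.

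\begin{proposition}\label{prop:four}
If $c_1,\ldots,c_m\in\CC^4$ represent distinct points of $\PP^3$, no four of them collinear, then $\bc$ is determinantal.
\end{proposition}

Section~\ref{sec:merge} reduces a problem with $k$ rows to one with $k-1$ rows. Section~\ref{sec:rows} then treats $k=2,3,4$ in turn.

\subsection{Merging Two Rows}\label{sec:merge}

In this subsection we assume that $k\in\{3,4\}$, $m\geq1$ and $c_m=e_1$. In particular, $x_m\in I(\bc)$. Let $A':=A[[s_1,s_2]]$ be the power series ring in two new variables, and let
\[
E:=\begin{bmatrix}s_1&0\\ s_2&0\\ 0&\mathrm{Id}_{k-2}\end{bmatrix}\in (A')^{k\times(k-1)}.
\]
We define the \emph{merged tuple} $\bc'$ of vectors in $(A')^{k-1}$ by
\begin{equation}\label{eq:merged}
c_i':=E^Tc_i=(c_{1,i}s_1+c_{2,i}s_2,\ c_{3,i},\ldots,c_{k,i})\quad\text{for }i<m,
\qquad c_m':=e_1.
\end{equation}
Note that $E^Tc_m=s_1c_m'$. The ideals $I(\bc')$ and $P(\bc')$ lie in $A'[H']$, where $H'$ is a $(k-1)\times m$ matrix of variables with columns $h_i'$ and first row $(t_1,\ldots,t_m)$. The two problems are linked by the $A$-algebra homomorphism
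\[
\psi:A[H]\to A'[H'],\quad H\mapsto EH'.
\]
It sends $x_i\mapsto s_1t_i$ and $y_i\mapsto s_2t_i$, and it renames the remaining variables.

The motivation, for $k=4$, is as follows. The equation $y_m=0$ says that the last back-projected plane contains the line through $e_1$ and $e_2$. The world line then meets this line in some point $(s_2:-s_1:0:0)$, and $E^T$ is the projection from that point. It turns the back-projected planes into concurrent lines in $\PP^2$.

We write $\delta_{ij}:=x_iy_j-x_jy_i$.

\begin{lemma}\label{lem:segre}
If $f\in A[H]$ and $\psi(f)\in I(\bc')$, then $f$ lies in
\[
K:=I(\bc)+\langle y_m\rangle+\langle\delta_{ij}\mid i<j<m\rangle.
\]
\end{lemma}

\begin{proof}
Since $\psi$ sends monomials to monomials, its kernel is spanned over $A$ by differences of monomials with the same image. Two such monomials have the same degree in each pair $(x_i,y_i)$, the same total degree in the $x_i$, and the same exponents in all other variables. So one is obtained from the other by exchanges $x_iy_j\to x_jy_i$, and $\ker\psi$ is generated by the $\delta_{ij}$ with $i<j\leq m$. As $x_m,y_m\in K$, we get $\ker\psi\subseteq K$. It therefore suffices to show that $\psi(f)\in\psi(K)$.

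Give $s_1,s_2$ weight $1$, each $t_i$ weight $-1$, and the other variables and the elements of $A$ weight $0$. The image $B$ of $\psi$ is the $A$-span of the monomials of weight $0$, and $\psi(K)$ is an ideal of $B$. The monomials of weight $1$ span $s_1B+s_2B$. An element of $A'[H']$ involves only finitely many monomials in $H'$, so it has only finitely many terms of each weight.

The generators $g$ of $I(\bc')$ are of two kinds.
\begin{enumerate}
\item The forms $g=(c_i')^Th_i'=\psi(c_i^Th_i)$ with $i<m$ have weight $0$ and lie in $\psi(K)$.
\item The form $g=t_m$ and, if $k=4$, the $3\times3$-minors $g$ of $H'$ have weight $-1$. They satisfy $s_1g,s_2g\in\psi(K)$. For $g=t_m$ these products are $\psi(x_m)$ and $\psi(y_m)$. For a minor they are the images of the minors of $H$ on the same columns and on rows $1,3,4$ and $2,3,4$.
\end{enumerate}
Write $\psi(f)=\sum_g\beta_g\,g$ with $\beta_g\in A'[H']$, and take the part of weight $0$ on both sides. This leaves $\psi(f)$ unchanged. It replaces $\beta_g$ by an element of $B$ for generators of the first kind, and by an element of $s_1B+s_2B$ for those of the second kind. Every summand now lies in $\psi(K)$.
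\end{proof}

\begin{lemma}\label{lem:reduction}
If $(c_1,\ldots,c_{m-1})$ and $\bc'$ are determinantal, then so is $\bc$.
\end{lemma}

\begin{proof}
Let $f\in P(\bc)$ be homogeneous of degree $d$ in $h_m$. We show that $f\in I(\bc)$ by induction on $d$. If $d=0$, then
\[
f\in P(c_1,\ldots,c_{m-1})=I(c_1,\ldots,c_{m-1})\subseteq I(\bc).
\]

Let $d>0$, and denote by $p',q'$ the vectors of variables used in $\varphi_{\bc'}$. Substitute $p=Ep'$ and $q=Eq'$ in the identity $\varphi_{\bc}(f)=0$. By \eqref{eq:equivariant}, \eqref{eq:merged} and $E^Tc_m=s_1c_m'$, the result is
\[
s_1^d\,\varphi_{\bc'}(\psi(f))=0.
\]
Thus $\psi(f)\in P(\bc')=I(\bc')$, and Lemma~\ref{lem:segre} gives
\[
f\equiv\sum_{i<j<m}\beta_{ij}\,\delta_{ij}\mod I(\bc)+\langle y_m\rangle
\]
for some $\beta_{ij}\in A[H]$. Taking homogeneous components, we may assume that each $\beta_{ij}$ has degree $d>0$ in $h_m$. Each of its terms is then divisible by some $h_{r,m}$. But $h_{r,m}\delta_{ij}\in I(\bc)+\langle y_m\rangle$ for every $r$. This is clear for $r=1,2$, and for $r\geq3$ it follows from
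\[
\det\begin{bmatrix}x_i&x_j&x_m\\ y_i&y_j&y_m\\ h_{r,i}&h_{r,j}&h_{r,m}\end{bmatrix}
\equiv h_{r,m}\,\delta_{ij}\mod\langle x_m,y_m\rangle.
\]
Hence $f=f_0+y_mf_1$, where $f_0\in I(\bc)$ and $f_1$ is homogeneous of degree $d-1$ in $h_m$. The prime ideal $P(\bc)$ contains $y_mf_1=f-f_0$. It does not contain $y_m$, since $\varphi_{\bc}(y_m)=\lambda_m(p_1q_2-q_1p_2)\neq0$. So $f_1\in P(\bc)$. By induction $f_1\in I(\bc)$, and therefore $f\in I(\bc)$.
\end{proof}

\subsection{Two, Three and Four Rows}\label{sec:rows}

With two rows there are no minors, and we only have to solve linear equations.

\begin{lemma}\label{lem:two}
Let $c_i=(a_i,b_i)\in A^2$ for $1\leq i\leq m$. Suppose that every $c_i$ has a unit entry, with at most one exception $c_j$, for which $a_j$ is a prime element that does not divide $b_j$. Then $\bc$ is determinantal.
\end{lemma}

\begin{proof}
Let $f\in P(\bc)$ be homogeneous in each column. Setting $p=e_1$, $q=e_2$ and all $\lambda_i=1$ shows that $P(\bc)$ vanishes at the point given by $(x_i,y_i)=(-b_i,a_i)$ for all $i$. If $c_i$ has a unit entry, the relation $a_ix_i+b_iy_i=0$ expresses one of $x_i,y_i$ as a multiple of the other, and that other variable takes a unit value at our point. Eliminating variables in this way gives $f\equiv\mu g$ modulo $I(\bc)$, where $\mu$ is a monomial with unit value and $g\in A[x_j,y_j]$ is homogeneous with $g(-b_j,a_j)=0$. If there is no exceptional index, then $g$ is a constant, so $g=0$ and we are done.

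Otherwise, $a_jx_j+b_jy_j$ divides $g$ over $A[1/a_j]$. Choose $n\geq0$ minimal such that
\[
a_j^n\,g=(a_jx_j+b_jy_j)\,g_1\quad\text{for some }g_1\in A[x_j,y_j].
\]
The element $a_j$ is prime in $A[x_j,y_j]$ and does not divide $a_jx_j+b_jy_j$. If $n>0$, it would divide $g_1$, contrary to minimality. So $n=0$, and $g$ and $f$ lie in $I(\bc)$.
\end{proof}

For a vector $c$ of power series over $\CC$, let $\bar c$ be the vector of constant terms. Recall that such a power series is a unit exactly when its constant term is nonzero.

\begin{lemma}\label{lem:three}
Let $A$ be a power series ring over $\CC$, and let $c_1,\ldots,c_m\in A^3$ be pairwise linearly independent over $A$. Suppose that the vectors $\bar c_i\in\CC^3$ are nonzero and that no three of them represent the same point of $\PP^2$. Then $\bc$ is determinantal.
\end{lemma}

\begin{proof}
We use induction on $m$, so let $m\geq1$. The hypotheses are invariant under $\GL_3(A)$, and $c_m$ has a unit entry, so we may assume that $c_m=e_1$. By independence, $(c_{2,i},c_{3,i})\neq0$ for all $i<m$. Moreover, $(\bar c_{2,i},\bar c_{3,i})\neq0$ for all $i<m$ with at most one exception $j$. If $j$ exists, then $c_{1,j}$ is a unit, because $\bar c_j\neq0$.

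Add $\gamma\in\CC$ times the second coordinate to the third. This fixes $e_1$. For all but finitely many $\gamma$, it makes $c_{3,i}$ a unit for every non-exceptional $i<m$, and it makes $c_{3,j}$ nonzero. By \eqref{eq:merged}, every vector of the merged tuple $\bc'$ now has a unit entry, except
\[
c_j'=(a,b),\qquad a=c_{1,j}s_1+c_{2,j}s_2,\qquad b=c_{3,j}\in A\setminus\{0\}.
\]
Since $c_{1,j}$ is a unit, $a$ can replace $s_1$ as a variable of $A'=A[[s_1,s_2]]$. Thus $A'/\langle a\rangle\cong A[[s_2]]$ as $A$-algebras, so $a$ is prime and does not divide $b$. By Lemma~\ref{lem:two}, $\bc'$ is determinantal. So is $(c_1,\ldots,c_{m-1})$ by induction, and Lemma~\ref{lem:reduction} applies.
\end{proof}

A second application of Lemma~\ref{lem:reduction} gives the case of four rows.

\begin{proof}[Proof of Proposition~\ref{prop:four}]
We use induction on $m$, so let $m\geq1$. Choose a point of $\PP^3$ outside the finitely many linear spaces spanned by $c_m$ and at most two other $c_i$. Take coordinates in which $c_m=e_1$ and this point is $e_2$, and let $\Lambda$ be the line through $e_1$ and $e_2$.

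By construction, $\Lambda$ contains none of $c_1,\ldots,c_{m-1}$. Also, no plane through $\Lambda$ contains three of them. Indeed, those three points and $c_m$ are not collinear, so the plane would be spanned by $c_m$ and two of them, and then it could not contain $e_2$. In coordinates, this says that the vectors $(c_{3,i},c_{4,i})$ with $i<m$ are nonzero and that no three of them are proportional. So the constant terms of the merged tuple,
\[
\bar c_i'=(0,c_{3,i},c_{4,i})\quad\text{for }i<m,\qquad\bar c_m'=(1,0,0),
\]
are as required in Lemma~\ref{lem:three}.

It remains to check pairwise independence. This is clear for pairs that include $c_m'=e_1$. Suppose that $c_j'=\kappa c_i'$ for some $i<j<m$ and some $\kappa$ in the fraction field of $\CC[[s_1,s_2]]$. The last two coordinates force $\kappa\in\CC$. Comparing the coefficients of $s_1$ and $s_2$ in the first coordinate then gives $c_j=\kappa c_i$, which is impossible for distinct points.

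By Lemma~\ref{lem:three}, $\bc'$ is determinantal. So is $(c_1,\ldots,c_{m-1})$ by induction, and Lemma~\ref{lem:reduction} applies.
\end{proof}

Finally, we return to image coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_i\in\CC^4$ span $\ker C_i$. The homomorphism $\pi:\CC[H]\to R$, $H\mapsto M(\ell)$, is surjective because each $C_i$ has rank $3$. It kills the forms $c_i^Th_i$, so $\pi(I(\bc))=\IC$.

Let $F\in I(\LC)$ and write $F=\pi(f)$. For general $p,q\in\CC^4$, the equations $p^Tx=q^Tx=0$ define a line $L$ that contains no center. For $\lambda_i\neq0$, the vector $\lambda_i\,v(c_i;p,q)$ is a nonzero equation of the plane spanned by $c_i$ and $L$. It therefore equals $C_i^T\ell_i$ for a representative $\ell_i$ of the $i$-th image of $L$. Hence
\[
\varphi_{\bc}(f)(p,q,\lambda)=F(\ell_1,\ldots,\ell_m)=0
\]
for general $(p,q,\lambda)$, and so $\varphi_{\bc}(f)=0$. By Proposition~\ref{prop:four} we have $f\in I(\bc)$, and thus $F\in\IC$. Together with \eqref{eq:easy}, this proves $I(\LC)=\IC$.
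\end{proof}

\begin{remark}
The only property of the field $\CC$ used above is that it is infinite. The same proof works over any infinite field, and in particular for real cameras and real lines.
\end{remark}

\end{document}
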